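\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the orbifold topological vertex formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Bryan, Cadman, and Young
on the orbifold topological vertex: the gluing formula for the
Donaldson--Thomas partition function of a toric Calabi--Yau orbifold with
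transverse $A_{n-1}$ singularities, and the Schur function formula for the
$\Z_n$ vertex. A telescoping sum replaces their induction on $n$-cores and
$n$-quotients. The signs come from the trace of one involution, and
Riemann--Roch is needed only on $\P^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topological vertex expresses the curve counting invariants of a toric
Calabi--Yau threefold (CY3) as a sum over partitions attached to the edges
of a planar graph. It comes from string theory \cite{AKMV}. It was
identified with a generating function for 3D partitions in \cite{ORV}, and
derived within Donaldson--Thomas (DT) theory in \cite{MNOP}.

Bryan, Cadman, and Young \cite{BCY} extended the theory to orbifolds. For a
toric orbifold CY3 $\X$ with transverse $A_{n-1}$ singularities, their main
result has two halves. The first is an explicit gluing formula of the shape
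\[
DT(\X)=\sum_{\text{edge assignments}}\ \prod_{e}\mathsf{E}(e)\
\prod_{v}\pm\V^n_{\lambda\mu\nu}
\]
(Theorem~\ref{thm:gluing} below). The second evaluates the colored vertex
$\V^n_{\lambda\mu\nu}$ in terms of Schur functions
(Theorem~\ref{thm:vertex}). We prove both in full: the three legs are
arbitrary, multi-regularity is not assumed, and the orbifold curves may be
non-trivial gerbes. We use no result of \cite{BCY}. Three observations
shorten the work.

\begin{itemize}
\item \emph{The orbifold correction telescopes.} The feature of
Theorem~\ref{thm:vertex} with no counterpart in \cite{ORV} is a factor
$O_\nu$ built from MacMahon functions. In \cite{BCY} it is found by
reversing an operator product, showing that the resulting scalar is
unchanged by adding ribbons, and inducting over $n$-cores. We obtain it from
the identity
\[
u_a(1-u_b)=(1-u_a)u_b+\sum_{a<c\le b}(u_{c-1}-u_c)
\]
for the $0/1$ boundary sequence $u$ of $\nu$. A summation by parts gives the
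framing factors.

\item \emph{The sign is a trace.} Let $\iota$ be an involution in the torus
that negates the volume form. The trace of $\iota$ detects the parity of a
dimension, and it turns the antisymmetric Euler form into a symmetric form.
The sign of a fixed point is then found by expanding a square.

\item \emph{Vertices can be absorbed into edges.} We regard the boxes at a
vertex as a torsion class on the orbifold curve through it. Every class then
lives on a curve. One formula gives both the edge signs and the signs of the
vertex variables, and To\"en's Riemann--Roch theorem is not needed.
\end{itemize}

The framework of our proofs comes from earlier work. The localization
strategy, the decomposition of a fixed substack into edge and vertex
classes, and the use of equivariant Serre duality and the Euler form to split
the sign are those of \cite{BCY}, building on \cite{MNOP,BF}. Diagonal
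slicing is due to Okounkov and Reshetikhin \cite{OR}; it was applied with
legs in \cite{ORV} and with colors in \cite{Young}. The bijection in
Lemma~\ref{lem:toggle} is the toggle of Pak \cite{Pak}, which Godar and Young
\cite{GY} used in the same role for the uncolored one- and two-leg vertices.
The closest antecedent of our telescoping step is Bessenrodt's comparison of
the hooks inside and outside a partition by means of its boundary sequence
\cite{Bes}; see also \cite{GY,ALM}. That comparison preserves the shape of a
hook but not its colors, so it does not see $O_\nu$. The later treatments of
the orbifold formulas known to us quote them, as in \cite{Ross}, or adapt the
original arguments, as in the stable pairs gluing formula of \cite{Lin}.

We recall orbifold DT theory in \S\ref{sec:DT} and state the two theorems in
\S\ref{sec:formalism}. The proof of Theorem~\ref{thm:gluing} occupies
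\S\ref{sec:classes}, which treats the $K$-theory classes, and
\S\ref{sec:signs}, which treats the signs. Theorem~\ref{thm:vertex} is proved
in \S\ref{sec:vertex}, which uses no geometry. An appendix checks the
hypotheses of the Behrend--Fantechi localization theorem.

\section{Orbifold CY3s and DT theory}\label{sec:DT}

Throughout, $\X$ is a smooth quasi-projective toric Deligne--Mumford
threefold over $\C$ with trivial generic stabilizer and $K_\X\cong\O_\X$.
Its torus is $T$. Let $K(\X)$ be the Grothendieck group of compactly
supported coherent sheaves, modulo the classes $F$ such that
$\chi(W\otimes F)=0$ for every vector bundle $W$. Sheaves of dimension at
most one generate a subgroup $F_1K(\X)$.

For $\alpha\in F_1K(\X)$, let $\Hilb^\alpha(\X)$ be the Hilbert scheme of
compact substacks $Y$ with $[\O_Y]=\alpha$. Let $DT_\alpha(\X)$ be its Euler
characteristic weighted by Behrend's function \cite{Beh}, and put
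\[
DT(\X)=\sum_{\alpha\in F_1K(\X)}DT_\alpha(\X)\,q^\alpha .
\]
Like \cite{BCY}, we start from the following case of the Behrend--Fantechi
theorem; see Appendix~\ref{app}. The subscript $0$ denotes the traceless
part.

\begin{prop}\label{prop:loc}
We have
\[
DT(\X)=\sum_Y(-1)^{\dim\Ext^1_0(I_Y,I_Y)}\,q^{[\O_Y]},
\]
where $Y$ runs over the compact $T$-invariant substacks of dimension at most
one.
\end{prop}

\section{The orbifold vertex formalism}\label{sec:formalism}

\subsection{Partitions and the vertex}

We identify a partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ with the
set of cells $(i,j)\in\Z_{\ge0}^2$ such that $i<\lambda_j$, or equivalently
$j<\lambda'_i$. Given $n$, the \emph{color} of a cell $(i,j)$ or of a box
$(i,j,k)$ is $i-j\bmod n$, and $|\lambda|_k$ is the number of cells of color
$k$. The variables $q_k$ are indexed by $\Z_n$, their product is $q$, and an
overline denotes the substitution $q_k\mapsto q_{-k}$.

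\begin{defn}
A \emph{3D partition asymptotic to $(\lambda,\mu,\nu)$} is an order ideal
$\pi\subset\Z_{\ge0}^3$ made up of the three \emph{legs}
\[
\{(i,j,k):(j,k)\in\lambda\},\quad
\{(i,j,k):(k,i)\in\mu\},\quad
\{(i,j,k):(i,j)\in\nu\}
\]
and finitely many other boxes. For a box of $\pi$, let $\xi_\pi$ be one minus
the number of legs containing it. The \emph{$\Z_n$ vertex} is the sum over
all such $\pi$
\[
\V^n_{\lambda\mu\nu}(q_0,\dots,q_{n-1})
=\sum_\pi\prod_{(i,j,k)\in\pi}q_{i-j}^{\,\xi_\pi(i,j,k)} .
\]
\end{defn}

The \emph{framing factor} of $\lambda$ is
\begin{equation}\label{eq:A}
q^{A_\lambda}
=\prod_{(i,j)\in\lambda}\ \prod_{k=0}^{n-1}q_k^{\lfloor (i+k)/n\rfloor}
=\prod_{(i,j)\in\lambda}q_{-1}q_{-2}\cdots q_{-i}.
\end{equation}
The two expressions agree because $\lfloor(i+k)/n\rfloor$ counts the
$l\in\{1,\dots,i\}$ with $-l\equiv k \pmod n$.

\subsection{Transverse $A_{n-1}$ singularities}

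The fixed points $p(v)$, invariant curves $C(e)$, and invariant divisors of
$\X$ correspond to the vertices, edges, and regions of a trivalent planar
graph. We assume that $\X$ has \emph{transverse $A_{n-1}$ singularities}: it
is covered by charts $[\C^3/\Z_n]$, one for each vertex, whose coordinates
$x,y,z$ have weights $1,-1,0$. Here $n\ge1$ depends on the vertex. The three
axes give the edges $e_1(v),e_2(v),e_3(v)$, which we take in counterclockwise
order, and $x,y,z$ cut out divisors $D_1,D_2,D_3$. Write $n(e)$ for the order
of the generic stabilizer of $C(e)$. Thus $n(e_3(v))=n$, and the other two
edges at $v$ have $n(e)=1$.

Direct the edges arbitrarily. Let $D=D(e)$ and $D'=D'(e)$ be the divisors to
the right and to the left of $e$, so that $C=C(e)=D\cap D'$. If $e_3(v)$
points away from $v$, then its pair $(D,D')$ is $(D_1,D_2)$, and cyclically
for the other two edges.

Suppose that $e$ is compact. Let $D_0$ and $D_\infty$ be the divisors
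transverse to $C$ at its initial and final points $p_0$ and $p_\infty$. The
four neighboring edges $f,f',g,g'$ have curves
\[
D\cap D_0,\qquad D'\cap D_0,\qquad D\cap D_\infty,\qquad D'\cap D_\infty .
\]
Let $\delta_0,\delta_0',\delta_\infty,\delta_\infty'$ be $1$ if the
corresponding neighbor has non-trivial stabilizer, and $0$ otherwise.
Normalize degrees on $C$ so that the pullback of $\O_{\P^1}(1)$ from the
coarse space has degree one, and set
\[
\tilde m=\deg\O_C(D+\delta_0p_0+\delta_\infty p_\infty),\qquad
\tilde m'=\deg\O_C(D'+\delta'_0p_0+\delta'_\infty p_\infty).
\]
If $n(e)>1$, then $C$ is a gerbe over $\P^1$, the $\delta$'s vanish, and
$\tilde m,\tilde m'$ are rational. If $n(e)=1$, then $C$ is a football. In
that case the stabilizers act trivially on the two bundles above, so that for
a general point $p\in C$,
\begin{equation}\label{eq:football}
\begin{aligned}
\O_C(D)&=\O_C(\tilde m p-\delta_0p_0-\delta_\infty p_\infty),\\
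\O_C(D')&=\O_C(\tilde m' p-\delta'_0p_0-\delta'_\infty p_\infty).
\end{aligned}
\end{equation}

\subsection{Generators for $F_1K(\X)$}

Let $n=n(e)$, and let $p(e)\cong B\Z_n$ be a general point of $C=C(e)$. Let
$\rho_k$ be the character of $\O(-kD(e))$ at $p(e)$; we say that it has color
$k$. We use the variables
\[
q_{e,k}\ \leftrightarrow\ [\O_{p(e)}\otimes\rho_k],\qquad
v_{e,k}\ \leftrightarrow\ [\O_C(-1)\otimes\rho_k]\quad(e\text{ compact}).
\]
The second class is rational. It means
$\frac1n\varpi_*[\O(-1)\otimes\rho_k]$, where
$\varpi:\P^1\times B\Z_n\to C$ is the base change of the gerbe along
$z\mapsto z^n$. For $n=1$ it means $[\O_C(-p)]$. Relations among the classes
are understood to hold among the variables.

\subsection{The two formulas}

An \emph{edge assignment} attaches a partition $\lambda(e)$ to each edge,
with $\lambda(e)=\emptyset$ if $e$ is not compact. Put
$\lambda_a(v)=\lambda(e_a(v))$ if $e_a(v)$ points away from $v$, and take the
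conjugate partition otherwise.

For a compact edge $e$ with $\lambda=\lambda(e)$, and with colors taken
modulo $n(e)$, define
\begin{align*}
C^\lambda_k&=\sum_{(i,j)\in\lambda\text{ of color }k}
 (1-\tilde m i-\tilde m' j),\\
\mathsf S_\lambda(e)&=\sum_k\Big[C^\lambda_k
 \big(|\lambda|_{k-1}-|\lambda|_{k+1}\big)
 +|\lambda|_k\big(1+(1+\tilde m+\delta_0+\delta_\infty)|\lambda|_{k-1}\big)
 \Big],\\
\mathsf E_\lambda(e)&=(-1)^{\mathsf S_\lambda(e)}
 \Big(\prod_k v_{e,k}^{|\lambda|_k}q_{e,k}^{C^\lambda_k}\Big)
 \big(q_f^{A_\lambda}\big)^{\delta_0}
 \big(q_{f'}^{A_{\lambda'}}\big)^{\delta_0'}
 \big(q_g^{A_\lambda}\big)^{\delta_\infty}
 \big(q_{g'}^{A_{\lambda'}}\big)^{\delta_\infty'} .
\end{align*}
The last line is written for the directions with $D(f)=D(f')=D_0$ and
$D(g)=D(g')=D_\infty$. The factor of a neighbor with the opposite direction
is overlined. For a non-compact edge, put $\mathsf S=0$ and $\mathsf E=1$.

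For a vertex $v$, let $e=e_3(v)$, $n=n(e)$, and $\lambda_a=\lambda_a(v)$. Let
$q_v$ be the $n$-tuple whose $k$th entry is $q_{e,k}$ if $e$ points away from
$v$, and $q_{e,-k}$ otherwise. Let $(-1)^{s(\lambda_3)}q_v$ be the result of
multiplying the $k$th entry by $(-1)^{s_k(\lambda_3)}$, where
\[
s_k(\lambda)=|\lambda|_{k-1}+|\lambda|_{k+1}.
\]
Let $\ell_k$ be the number of boxes of color $k$ in the slice $i=0$ of the
first leg, and $\ell'_k$ the number in the slice $j=0$ of the second leg. Put
\[
\Sigma_v=\sum_k|\lambda_3|_k\,(\ell_k+\ell_{k+1}+\ell'_k+\ell'_{k-1}).
\]

\begin{theorem}[{\cite[Theorem 10]{BCY}}]\label{thm:gluing}
The series $DT(\X)$ is obtained from
\[
\sum_{\text{\rm edge assignments}}\ \prod_e\mathsf E_{\lambda(e)}(e)\
\prod_v(-1)^{\Sigma_v}\,
\V^{n(e_3(v))}_{\lambda_1(v)\lambda_2(v)\lambda_3(v)}
\big((-1)^{s(\lambda_3(v))}q_v\big)
\]
by replacing every $q_{e,0}$ with $-q_{e,0}$.
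\end{theorem}

For the second theorem, define monomials $\fq_t$ for $t\in\Z$ by $\fq_0=1$
and $\fq_t=q_t\fq_{t-1}$. Write $\fq_{\bullet-\nu}$ for the list
$(\fq_{j-\nu_j})_{j\ge0}$, and put $M(w,q)=\prod_{m\ge1}(1-wq^m)^{-m}$.

\begin{theorem}[{\cite[Theorem 12]{BCY}}]\label{thm:vertex}
For all $n\ge 1$ and all $\lambda,\mu,\nu$,
\[
\V^n_{\lambda\mu\nu}=\V^n_{\emptyset\emptyset\emptyset}\;
q^{-A_\lambda}\;\overline{q^{-A_{\mu'}}}\;H_\nu\,O_\nu
\sum_\eta q_0^{-|\eta|}\;
\overline{s_{\lambda'/\eta}(\fq_{\bullet-\nu})}\;
s_{\mu/\eta}(\fq_{\bullet-\nu'}),
\]
where
\begin{align*}
\V^n_{\emptyset\emptyset\emptyset}&=M(1,q)^n\prod_{0<a\le b<n}
 M(q_a\cdots q_b,q)\,M(q_a^{-1}\cdots q_b^{-1},q),\\
H_\nu&=\prod_{\square\in\nu}
 \Big(1-\prod_{(i,j)\in\operatorname{hook}(\square)}q_{i-j}\Big)^{-1},\\
O_\nu&=\prod_{k=0}^{n-1}
 \V^n_{\emptyset\emptyset\emptyset}(q_k,\dots,q_{k+n-1})
 ^{|\nu|_{k-1}-2|\nu|_k+|\nu|_{k+1}} .
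\end{align*}
\end{theorem}

\begin{remark}
We have fixed three conventions that need care in the arXiv text of
\cite{BCY}. Hooks are colored as subsets of $\nu$. The sign
$(-1)^{s_k(\lambda_3)}$ goes with the $k$th argument of the vertex, whatever
the direction of the edge. Finally, the formula there for $\Sigma$ colors the
cells of $\lambda_1$ and $\lambda_2$ by $i-j$ without specifying the
coordinate along the leg. It agrees with ours when that coordinate is taken
to be $-1$. With coordinate $0$, its indices $k-1$ and $k+1$ must be
exchanged.
\end{remark}

\section{Proof of Theorem~\ref{thm:gluing}}\label{sec:classes}

\subsection{Overview}

An invariant substack $Y$ of dimension at most one is cut out in each chart
by a monomial ideal. The monomials outside the ideal form a 3D partition
$\pi(v)$. Local ideals glue exactly when their legs match along the edges,
and $Y$ is compact exactly when the legs on non-compact edges are empty. So
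the sum in Proposition~\ref{prop:loc} runs over edge assignments together
with, at each $v$, a 3D partition asymptotic to
$(\lambda_1(v),\lambda_2(v),\lambda_3(v))$. The same data index the terms of
Theorem~\ref{thm:gluing}. We fix $Y$ and compare the two terms: the monomials
in this section, and the signs in the next.

\subsection{The $K$-theory decomposition}

On each curve $C=C(e)$, define a compactly supported $T$-equivariant class
$F_e=L_e+P_e$ by
\begin{align*}
L_e&=\sum_{(i,j)\in\lambda(e)}\O_C(-iD-jD'),\\
P_e&=\sum_{v:\,e_3(v)=e}\ \sum_{(i,j,k)\in\pi(v)}
\xi_{\pi(v)}(i,j,k)\,\O_{p(v)}(-iD_1-jD_2-kD_3).
\end{align*}
We use the same symbols for the pushforwards to $\X$.

\begin{lemma}\label{lem:decomp}
In equivariant $K$-theory with compact supports, $[\O_Y]=\sum_eF_e$.
\end{lemma}

\begin{proof}
Let $Y_e\subset Y$ be the thickening of $C(e)$ defined by the leg
$\lambda(e)$. Filtering by monomials gives $[\O_{Y_e}]=L_e$. The map
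$\O_Y\to\bigoplus_e\O_{Y_e}$ is an isomorphism away from the fixed points. In
the chart at $v$, the weight of $x^iy^jz^k$, for $(i,j,k)\in\pi(v)$, occurs
once in the source and once in the target for each leg containing $(i,j,k)$.
Hence the kernel minus the cokernel is $\sum_eP_e$.
\end{proof}

In the chart at $v$, the curve of $e=e_3(v)$ is $\C\times B\Z_n$. So each
summand of $P_e$ can be \emph{slid} along $C(e)$, in a flat family, to a
general point. Sliding preserves non-equivariant Euler pairings. The box
$(i,j,k)$ slides to $\O_{p(e)}\otimes\rho_{i-j}$ if $D(e)=D_1$, and to
$\O_{p(e)}\otimes\rho_{j-i}$ if $D(e)=D_2$. Therefore $\prod_eq^{P_e}$ is the
product over $v$ of the terms of $\pi(v)$ in $\V^n(q_v)$. The next lemma
completes the comparison of monomials.

\begin{lemma}\label{lem:edge}
For every edge, $q^{L_e}=(-1)^{\mathsf S_\lambda(e)}\mathsf E_\lambda(e)$,
where $\lambda=\lambda(e)$.
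\end{lemma}

\begin{proof}
We may assume that $e$ is compact. Suppose first that $n=n(e)>1$. A class $F$
on the gerbe $C$ splits into parts of each color. Let $r_k$ be the rank of
the part of color $k$, and $c_k$ its rank plus its degree. Sheaves of color
$0$ are pulled back from $\P^1$, and those of other colors have no
cohomology. Riemann--Roch on $\P^1$ therefore gives
\begin{equation}\label{eq:RR}
\chi_C(F,F')=\sum_k\big(r_kr'_k+r_kc'_k-c_kr'_k\big).
\end{equation}
In particular, the numbers $r_k,c_k$ determine the class of $F$ in $K(\X)$.

The class $\O_{p(e)}\otimes\rho_k$ has $(r_k,c_k)=(0,1)$. The class
$\O_C(-1)\otimes\rho_k$ has $(r_k,c_k)=(1,0)$, because by the projection
formula its tensor product with a line bundle $W$ of color $-k$ has Euler
characteristic $\frac1n\deg\varpi^*W=\deg W$. Hence
$q^F=\prod_kv_{e,k}^{r_k}q_{e,k}^{c_k}$. For $F=L_e$ we have
$r_k=|\lambda|_k$ and $c_k=C^\lambda_k$, as required.

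Now suppose that $n(e)=1$. By \eqref{eq:football},
$\O_C(-iD-jD')=\O_C(dp+ap_0+bp_\infty)$ with
\[
d=-\tilde mi-\tilde m'j,\qquad a=i\delta_0+j\delta_0',\qquad
b=i\delta_\infty+j\delta_\infty' .
\]
Adding one point at a time, we find that its class is
\[
[\O_C(-p)]+(d+1)[\O_p]+\sum_{l=1}^{a}[\O_{p_0}(lD_0)]
+\sum_{l=1}^{b}[\O_{p_\infty}(lD_\infty)] .
\]
Summed over $\lambda$, the first two terms give
$v_{e,0}^{|\lambda|}q_{e,0}^{C_0^\lambda}$. If $\delta_0=1$, then $a=i$, and
$\O_{p_0}(lD_0)$ slides to $\O_{p(f)}\otimes\rho_{-l}$ because $D(f)=D_0$. By
\eqref{eq:A}, the third term then gives $q_f^{A_\lambda}$. The same argument
applies to $f'$, $g$, and $g'$.
\end{proof}

\section{The sign formula}\label{sec:signs}

\subsection{The sign as a trace}

Let $\iota\in T$ be the element that acts in one chosen chart by
$(x,y,z)\mapsto(x,y,-z)$. It is an involution, and it negates the volume
form. For equivariant classes $F,G$, at least one of which has compact
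support, put
\[
\langle F,G\rangle=\sum_i(-1)^i\tr\big(\iota\mid\Ext^i(F,G)\big).
\]
The eigenvalues of $\iota$ are $\pm1$, so
$\langle F,G\rangle\equiv\chi(F,G)\pmod2$. Moreover,
\[
\langle F,G\rangle=\langle G,F\rangle .
\]
Indeed, Serre duality contributes one minus sign because the dimension is
odd, and another because $\iota$ negates the volume form. (Duality is applied
on a smooth projective toric compactification. Only the canonical bundle near
the compact support matters.)

\begin{prop}\label{prop:sign}
Let $I=I_Y$ and $N_e=\O_{C(e)}(D(e))$. Then, modulo $2$,
\[
\dim\Ext^1_0(I,I)\equiv\chi(\O_Y)
+\sum_e\chi_{C(e)}\big(F_e,F_e(1-N_e)\big)
+\sum_{\{e,e'\}}\chi(F_e,F_{e'}),
\]
where the last sum is over unordered pairs of distinct edges.
\end{prop}

\begin{proof}
Let $\tau$ be the trace of $\iota$ on $\Ext^1_0(I,I)$; it has the same parity
as the dimension. Since $\mathcal{H}om(I,I)=\O$, we have $\Ext_0^0(I,I)=0$.
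The traceless complex $R\mathcal{H}om(I,I)_0$ is self-dual and supported on
$Y$. So Serre duality shows that $\Ext^3_0(I,I)=0$ and that $\iota$ has trace
$-\tau$ on $\Ext^2_0(I,I)$. From $[I]=[\O]-[\O_Y]$ we get
\[
-2\tau=\langle\O_Y,\O_Y\rangle-2\langle\O,\O_Y\rangle .
\]
By Lemma~\ref{lem:decomp} and symmetry,
\[
\tau=\langle\O,\O_Y\rangle-\sum_e\tfrac12\langle F_e,F_e\rangle
-\sum_{\{e,e'\}}\langle F_e,F_{e'}\rangle .
\]

It remains to halve the diagonal terms. Drop the subscript $e$, put
$N'=\O_C(D')$, and let $\langle\ ,\ \rangle_C$ be the trace pairing on $C$.
The Koszul resolution of $C=D\cap D'$ gives
\begin{align*}
\langle F,F\rangle&=\langle F,F(1-N)(1-N')\rangle_C\\
&=\langle F,F(1-N)\rangle_C+\langle F,F(1-N^{-1})NN'\rangle_C .
\end{align*}
By adjunction, $NN'$ is $K_C$ with the action of $\iota$ negated. Serre
duality on $C$ thus reads $\langle A,BNN'\rangle_C=\langle B,A\rangle_C$, and
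it shows that the last two terms are equal. Hence
\[
\tfrac12\langle F,F\rangle=\langle F,F(1-N)\rangle_C
\equiv\chi_C(F,F(1-N)).\qedhere
\]
\end{proof}

\subsection{Evaluation of the three terms}

All congruences in this subsection are modulo $2$.

\subsubsection*{The linear term}
The function $\chi$ equals $1$ on each $[\O_{p(e)}\otimes\rho_0]$ and $0$ on
the other generators. So $(-1)^{\chi(\O_Y)}$ is produced by the substitution
$q_{e,0}\mapsto-q_{e,0}$.

\subsubsection*{One edge}
If $e$ is not compact, then $F_e=P_e$. Its term vanishes, because the two
arguments can be slid apart.

Let $e$ be compact with $n(e)=1$. By \eqref{eq:football},
\[
1-N=-\tilde m[\O_p]+\delta_0[\O_{p_0}]+\delta_\infty[\O_{p_\infty}].
\]
If the derived fiber of $F$ at a point $w\in C$ is $\sum_\rho d_\rho\,\rho$,
then
\[
\chi_C(F,F\otimes\O_w)=\sum_\rho d_\rho^2\equiv\operatorname{rank}F=|\lambda|.
\]
So the term of $e$ is congruent to
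$(\tilde m+\delta_0+\delta_\infty)|\lambda|\equiv\mathsf S_\lambda(e)$. In
both cases so far, every $s_k(\lambda)$ is even.

Let $e$ be compact with $n(e)>1$. The bundle $N$ has color $-1$ and degree
$\tilde m$. So if $F$ has invariants $(r_k,c_k)$, then $FN$ has invariants
$(r_{k+1},\,c_{k+1}+\tilde mr_{k+1})$. By \eqref{eq:RR}, the term of $e$ is
congruent to the integer
\[
\chi_C(F,F)+\chi_C(F,FN)
=\sum_k\big[r_k^2+(1+\tilde m)r_kr_{k-1}+c_k(r_{k-1}-r_{k+1})\big].
\]
Here $r_k=|\lambda|_k$ and $c_k=C^\lambda_k+b_k$, where $b_k\in\Z$ is the
exponent of $q_{e,k}$ contributed by the two vertices of $e$. The term is
therefore congruent to
\[
\mathsf S_\lambda(e)+\sum_kb_k\,s_k(\lambda).
\]
Since $s_k(\lambda')=s_{-k}(\lambda)$, the second summand is accounted for by
replacing $q_v$ with $(-1)^{s(\lambda_3(v))}q_v$ at both ends of $e$.

\subsubsection*{Two edges}
The class $P_e$ can be slid off every curve other than $C(e)$, so
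$\chi(F_e,F_{e'})=\chi(L_e,L_{e'})$. This vanishes unless $e=e_\alpha(v)$ and
$e'=e_\beta(v)$ for some vertex $v$, which is then unique. Let $\gamma$ be
the third index. Take summands $\O_{C(e)}(-A)$ of $L_e$ and $\O_{C(e')}(-B)$
of $L_{e'}$. They correspond to boxes in the initial slices of the two legs,
of colors $a$ and $b$, say.

We have $C(e)=D_\beta\cap D_\gamma$, and $D_\beta$ meets $C(e')$
transversely in $p(v)$. By the Koszul resolution, the Euler pairing of the
two summands is
\[
\chi\big(\O_{p(v)}(A-B+D_\beta+D_\gamma)\big)
-\chi\big(\O_{p(v)}(A-B+D_\beta)\big).
\]
In the coloring of the chart, $\O(A-B)$ has color $b-a$, and
$\O(D_1),\O(D_2),\O(D_3)$ have colors $-1,1,0$. Writing $[\ \cdot\ ]$ for the
indicator of an equality in $\Z_n$, the pairing is
\[
\begin{cases}
0&(\alpha,\beta)=(1,2),\\
[a=b+1]-[a=b]&(\alpha,\beta)=(1,3),\\
[a=b-1]-[a=b]&(\alpha,\beta)=(2,3).
\end{cases}
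\]
The sum over all pairs of summands at $v$ is congruent to $\Sigma_v$.

We have now matched the sign of Proposition~\ref{prop:sign} with the signs in
Theorem~\ref{thm:gluing}, and the theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

We cut a 3D partition into a chain of 2D partitions, sort the steps of the
chain, and evaluate the product that the sorting leaves behind.

Write $\alpha\succ\beta$ if
$\alpha_0\ge\beta_0\ge\alpha_1\ge\beta_1\ge\cdots$. All we need about skew
Schur functions is that they are symmetric and are given by the tableau
formula \cite[\S I.5]{Mac}
\begin{equation}\label{eq:schur}
s_{\alpha/\eta}(y_1,\dots,y_r)
=\sum_{\alpha=\gamma^0\succ\dots\succ\gamma^r=\eta}\
\prod_{t=1}^ry_t^{|\gamma^{t-1}|-|\gamma^t|}.
\end{equation}
We also note that
\begin{equation}\label{eq:bar}
\fq_{-1-s}^{-1}=q_0\,\overline{\fq_s}\qquad(s\in\Z).
\end{equation}
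Both sides equal $q_0$ at $s=0$, and both are multiplied by $q_{-s}$ in
passing from $s-1$ to $s$.

\subsection{Slicing}

Let $(i_t,j_t)$ be the first point of $\Z_{\ge0}^2\setminus\nu$ on the
diagonal $i-j=t$. As $t$ increases, these points trace the boundary of $\nu$.
Each step either raises $i$ to $i+1$, which happens at $j=\nu'_i$, or lowers
$j+1$ to $j$, which happens at $i=\nu_j$. Thus $u_t=j_t-j_{t+1}$ is $0$ or
$1$, and
\begin{equation}\label{eq:u}
\{t:u_t=0\}=\{i-\nu'_i\}_{i\ge0},\qquad
\{t:u_t=1\}=\{\nu_j-j-1\}_{j\ge0}.
\end{equation}

Given $\pi$, let $\gamma^t_r$ be the height of its column over
$(i_t+r,j_t+r)$. The order ideal condition says exactly that
\[
\gamma^t\prec\gamma^{t+1}\ \text{ if }u_t=1\ \text{(an \emph{ascent})},\qquad
\gamma^t\succ\gamma^{t+1}\ \text{ if }u_t=0\ \text{(a \emph{descent})}.
\]
So the 3D partitions asymptotic to $(\lambda,\mu,\nu)$ correspond bijectively
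to such chains of partitions with $\gamma^t=\mu$ for $t\ll0$ and
$\gamma^t=\lambda'$ for $t\gg0$.

\begin{lemma}\label{lem:weight}
The term of $\pi$ in $\V^n_{\lambda\mu\nu}$ is
\[
q_0^{-|\lambda|}\;q^{-A_\lambda}\;\overline{q^{-A_{\mu'}}}\;
\prod_t\fq_t^{|\gamma^t|-|\gamma^{t+1}|}.
\]
\end{lemma}

\begin{proof}
The sum of $\xi_\pi$ over the boxes with $i-j=t$ is
\[
a_t=|\gamma^t|-\#\{(j,k)\in\lambda:j\ge-t\}-\#\{(k,i)\in\mu:i\ge t\},
\]
which vanishes for $|t|\gg0$. Since $q_t=\fq_t/\fq_{t-1}$,
\[
\prod_tq_t^{a_t}=\prod_t\fq_t^{a_t-a_{t+1}}
=\prod_t\fq_t^{|\gamma^t|-|\gamma^{t+1}|}
\prod_{(j,k)\in\lambda}\fq_{-1-j}\prod_{(k,i)\in\mu}\fq_i^{-1}.
\]
By \eqref{eq:A} and \eqref{eq:bar}, the last two products are
$q_0^{-|\lambda|}q^{-A_\lambda}$ and $\overline{q^{-A_{\mu'}}}$.
\end{proof}

\subsection{Sorting}

The next lemma is the one-variable skew Cauchy identity. We include its known
bijective proof \cite{Pak,GY}.

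\begin{lemma}\label{lem:toggle}
For any partitions $\alpha$ and $\beta$,
\[
\sum_{\alpha\prec\gamma\succ\beta}y^{|\alpha|-|\gamma|}z^{|\gamma|-|\beta|}
=\frac1{1-z/y}\sum_{\alpha\succ\eta\prec\beta}
z^{|\alpha|-|\eta|}y^{|\eta|-|\beta|}.
\]
\end{lemma}

\begin{proof}
On the left, $\gamma_0=\max(\alpha_0,\beta_0)+g$ with $g\ge0$ arbitrary. For
$r\ge0$, the parts $\gamma_{r+1}$ on the left and $\eta_r$ on the right range
freely over the same interval
$[\max(\alpha_{r+1},\beta_{r+1}),\min(\alpha_r,\beta_r)]$. Match them by
reflecting this interval. Then $|\gamma|+|\eta|=|\alpha|+|\beta|+g$, so the
term of $\gamma$ is $(z/y)^g$ times the term of $\eta$.
\end{proof}

\begin{prop}\label{prop:sorted}
Put $Z_\nu=\prod_{a<b}(1-\fq_b/\fq_a)^{-u_a(1-u_b)}$. Then
\[
\V^n_{\lambda\mu\nu}=Z_\nu\;q^{-A_\lambda}\;\overline{q^{-A_{\mu'}}}
\sum_\eta q_0^{-|\eta|}\;
\overline{s_{\lambda'/\eta}(\fq_{\bullet-\nu})}\;
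s_{\mu/\eta}(\fq_{\bullet-\nu'}).
\]
\end{prop}

\begin{proof}
First sum $\prod_t\fq_t^{|\gamma^t|-|\gamma^{t+1}|}$ over the chains that are
constant for $t\le-N$ and for $t\ge N$. Lemma~\ref{lem:toggle} moves a
descent with variable $\fq_b$ to the left of an adjacent ascent with variable
$\fq_a$, at the cost of a factor $(1-\fq_b/\fq_a)^{-1}$. Move all the
descents to the left of all the ascents. Each pair $a<b$ with $u_a=1$ and
$u_b=0$ is exchanged once, and the sorted chains have the form
$\mu\succ\dots\succ\eta\prec\dots\prec\lambda'$. By \eqref{eq:schur}, the sum
is
\[
\prod_{a<b}(1-\fq_b/\fq_a)^{-u_a(1-u_b)}
\sum_\eta s_{\mu/\eta}(\fq_t:u_t=0)\;s_{\lambda'/\eta}(\fq_t^{-1}:u_t=1),
\]
with $a,b,t$ restricted to $[-N,N)$.

The monomial $\fq_t$ has degree $t$, the positions of the descents are
bounded below, and those of the ascents are bounded above. So this expression
converges as a formal Laurent series when $N\to\infty$. Every chain is
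counted once $N$ is large. By \eqref{eq:u} and \eqref{eq:bar}, the two lists
of variables become $\fq_{\bullet-\nu'}$ and
$q_0\overline{\fq_{\bullet-\nu}}$. Now use Lemma~\ref{lem:weight} and the
fact that $s_{\lambda'/\eta}$ is homogeneous of degree $|\lambda|-|\eta|$.
\end{proof}

\subsection{Telescoping}

For $c\in\Z$ put
\[
M_c=\prod_{a<c\le b}(1-\fq_b/\fq_a)^{-1}.
\]
Proposition~\ref{prop:sorted} gives
$\V^n_{\emptyset\emptyset\emptyset}=Z_\emptyset=M_0$. Since
$\fq_b/\fq_a=q_{a+1}\cdots q_b$, shifting the indices gives
\begin{equation}\label{eq:Mc}
M_c=\V^n_{\emptyset\emptyset\emptyset}(q_c,\dots,q_{c+n-1}).
\end{equation}
In $M_0$, write $a=a_0-rn$ and $b=b_0+sn$ with $0\le a_0,b_0<n$, $r\ge1$, and
$s\ge0$. Then $\fq_b/\fq_a=q^{r+s}\fq_{b_0}/\fq_{a_0}$, and $r+s=m$ has $m$
solutions. So $M_0=\prod_{a_0,b_0}M(\fq_{b_0}/\fq_{a_0},q)$, which is the
stated formula for $\V^n_{\emptyset\emptyset\emptyset}$. Only the following
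identity remains.

\begin{lemma}\label{lem:tele}
$Z_\nu=H_\nu\,\V^n_{\emptyset\emptyset\emptyset}\,O_\nu$.
\end{lemma}

\begin{proof}
Split the exponent in $Z_\nu$ as
\[
u_a(1-u_b)=(1-u_a)u_b+\sum_{a<c\le b}(u_{c-1}-u_c).
\]
Only finitely many $c$ have $u_{c-1}\ne u_c$, and we obtain
\begin{equation}\label{eq:split}
Z_\nu=\prod_{\substack{a<b\\u_a=0,\ u_b=1}}(1-q_{a+1}\cdots q_b)^{-1}\
\cdot\ \prod_cM_c^{\,u_{c-1}-u_c}.
\end{equation}

In the first product, \eqref{eq:u} gives $a=i-\nu'_i$ and $b=\nu_j-j-1$. The
difference $b-a=(\nu_j-i)+(\nu'_i-j)-1$ is positive exactly when
$(i,j)\in\nu$. In that case the hook of $(i,j)$ has one cell on each of the
diagonals $a+1,\dots,b$. So the first product is $H_\nu$.

For the second, let $d_t$ be the number of cells of $\nu$ on diagonal $t$.
Then $j_t=\max(-t,0)+d_t$, and so
\[
u_{c-1}-u_c=j_{c-1}-2j_c+j_{c+1}=\delta_{c,0}+d_{c-1}-2d_c+d_{c+1},
\]
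where $\delta_{c,0}$ is the Kronecker symbol. Collecting the $c$ in each
residue class modulo $n$ and using \eqref{eq:Mc}, we see that the second
product is $\V^n_{\emptyset\emptyset\emptyset}\,O_\nu$.
\end{proof}

Proposition~\ref{prop:sorted} and Lemma~\ref{lem:tele} prove
Theorem~\ref{thm:vertex}. \qed

\begin{remark}
The exponent $u_{c-1}-u_c$ is $1$ if a cell can be added to $\nu$ on diagonal
$c$, is $-1$ if a cell can be removed there, and is $0$ otherwise. So
\eqref{eq:split} says that
\[
\V^n_{\emptyset\emptyset\nu}=H_\nu\;
\frac{\prod_{(i,j)\text{ addable}}M_{i-j}}
     {\prod_{(i,j)\text{ removable}}M_{i-j}} .
\]
Periodicity of the $q_t$ is not used in deriving this identity. It holds with
an independent variable on every diagonal.
\end{remark}

\appendix

\section{The Behrend--Fantechi theorem}\label{app}

Proposition~\ref{prop:loc} is used in \cite{BCY} as a direct citation of
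\cite{BF}. For completeness we state the two general results behind it and
check that they apply.

\begin{enumerate}
\item[(a)] On the Hilbert scheme of substacks of dimension at most one in a
smooth projective Deligne--Mumford threefold, the traceless Atiyah class
defines a perfect obstruction theory with tangent space $\Ext^1_0(I,I)$ and
obstruction space $\Ext^2_0(I,I)$ \cite{Zhou}; see also \cite{GT}.
\item[(b)] Let $P$ be a fixed point of an affine $\C^*$-scheme with an
equivariant symmetric obstruction theory. If zero is not a weight of the
Zariski tangent space $T_P$, then Behrend's function at $P$ equals
$(-1)^{\dim T_P}$ \cite[Theorem 3.4]{BF}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Behrend's function is $T$-invariant, so only fixed points contribute to the
weighted Euler characteristic. Apply (a) to a smooth projective toric
orbifold containing $\X$ as an open substack. The complex
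$R\mathcal{H}om(I,I)_0$ is supported on the substack defined by $I$. Hence,
over the open subscheme $\Hilb^\alpha(\X)$, the trace pairing and the volume
form of $\X$ make the obstruction theory symmetric (compare
\cite[\S1]{BF}). These constructions are natural, so they are equivariant for
the subtorus $T_0=\{xyz=1\}$ that preserves the volume form. The Hilbert
scheme embeds equivariantly in a projective space, so each fixed point has an
invariant affine neighborhood.

We may thus apply (b) to a generic $\C^*\subset T_0$, provided that the
tangent space $\operatorname{Hom}(I_Y,\O_Y)$ has no weight $(xyz)^d$ with
$d\in\Z$. This can be checked in each chart. Let $J\subset R=\C[x,y,z]$ be the
ideal of $Y$, and let $\phi:J\to R/J$ be a non-zero homomorphism of
multidegree $(d,d,d)$. Choose a monomial $w\in J$ with $\phi(w)\ne0$ and with
least degree in $x$. Then $w(xyz)^d$ is a monomial of $R$ outside $J$, so
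$d<0$ and $x$ divides $w$.

Since $\dim Y\le1$, a power of $yz$ lies in $J$. So there is a least $r\ge0$
with $w(yz)^r/x\in J$. By the choice of $w$,
\[
(yz)^r\phi(w)=x\,\phi\big(w(yz)^r/x\big)=0 .
\]
Hence $r\ge1$ and $w(yz)^r(xyz)^d\in J$. This monomial divides
$w(yz)^{r-1}/x$, which contradicts the choice of $r$.
\end{proof}

\end{document}
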